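\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Band complexes of thin type with two-ended leaves]{Band complexes of thin type with two-ended leaves: a criterion, the Hausdorff dimension, and sections without a direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.\,Dynnikov and A.\,Skripchenko found uncountably many points of the Rauzy gasket for which the associated symmetric band complex has two-ended typical leaves. We find all such points. They are characterized by the convergence of an explicit series, and they form a set of Hausdorff dimension exactly $3/2$. The same series decides whether the corresponding foliation on a surface in the $3$-torus, or the Arnoux--Rauzy interval exchange, is uniquely ergodic. Outside this family the link between ends and ergodicity breaks down: we construct a symmetric complex of three bands with two-ended typical leaves for which the foliation on the surface is uniquely ergodic and typical plane sections have no asymptotic direction.
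\end{abstract}

\maketitle

\section{Introduction}

The questions studied here originate in S.\,P.\,Novikov's problem \cite{nov82} on the curves along which a family of parallel planes cuts a triply periodic surface. These curves describe the motion of electrons on a Fermi surface in a uniform magnetic field. The least understood case is the chaotic one, which was discovered by I.\,Dynnikov \cite{dyn97}. In genus three it is modelled \cite{dyn08} by band complexes of thin type with three bands. The leaves of such a complex are trees, and the curves run around them, so it matters whether a typical tree has one end or two.

The basic family of examples comes from the regular skew polyhedron $\{4,6\,|\,4\}$. As shown by R.\,De~Leo and I.\,Dynnikov \cite{dd}, its chaotic directions are parametrized by a fractal that had appeared in the works of P.\,Arnoux and G.\,Rauzy \cite{ar} and G.\,Levitt \cite{l93} and is now called the Rauzy gasket. N.\,Jurga \cite{ju} and Y.\,Jiao, J.\,Li, W.\,Pan, and D.\,Xu \cite{jlpx} identified the Hausdorff dimension of the gasket with its affinity dimension. The latter authors also bounded it from below by $3/2$.

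In \cite{ds15}, continuing \cite{ds14}, I.\,Dynnikov and A.\,Skripchenko considered a subset of the gasket whose points are encoded by sequences $(k_n)$ of natural numbers. They proved that typical leaves are two-ended if $k_{n+1}\geqslant2k_n$ for all $n$. They also proved that, if $\sum1/k_n<\infty$, then the foliation on the surface is not ergodic and typical trajectories have an asymptotic direction, and they remarked that this weaker hypothesis suffices for two ends as well.

Later I.\,Dynnikov, P.\,Hubert, and A.\,Skripchenko \cite{dhs} identified these foliations with suspensions of Arnoux--Rauzy interval exchanges. They showed that there are never more than two ergodic measures, and typically there is one. P.\,Arnoux, J.\,Cassaigne, S.\,Ferenczi, and P.\,Hubert \cite{acfh} gave an explicit sufficient condition for unique ergodicity and another one for its failure. To our knowledge, neither a criterion nor the size of the exceptional set has been known.

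Here we give a necessary and sufficient condition for typical leaves to be two-ended, valid for all complexes of thin type in the family (Theorem~\ref{criterion}). We show that the parameters satisfying it form a set of Hausdorff dimension $3/2$ (Theorem~\ref{dimension}). We also show that the condition is equivalent to the failure of unique ergodicity and to a linear drift of typical trajectories (Theorem~\ref{sections}).

The paper \cite{ds15} ends with the expectation that an asymptotic direction exists for general complexes of thin type with three bands. In view of the uniquely ergodic examples, we read this as a statement about complexes whose typical leaves are two-ended. Theorem~\ref{sections} confirms it over the Rauzy gasket. In the last section we show that it is false in general, even for symmetric complexes (Theorem~\ref{counter}).

\section{Band complexes}

We use the terminology of \cite{ds15}, which we recall in the form needed below.

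\begin{definition}
\emph{A band complex} $X$ is given by a closed interval $D$ and finitely many translations $I_j\to I_j+h_j$ between closed subintervals of $D$. For each $j$, a rectangle, called \emph{a band}, is glued to $D$ along these two subintervals, its \emph{bases}. \emph{The graph of $X$} has vertex set $D$ and, for each $x\in I_j$, \emph{an edge of type $j$} from $x$ to $x+h_j$. Its connected components are \emph{the leaves} of $X$. A leaf is \emph{regular} if it contains no endpoint of a base. We call $X$ \emph{symmetric} if the flip of $D$ exchanges the two bases of each band.
\end{definition}

Sets of vertices are measured by the Lebesgue measure, and sets of edges of a given type by the measure of their starting points.

\begin{definition}
\emph{A free arc} is a maximal open interval that is covered by one base and is disjoint from the others. \emph{A collapse} removes a free arc together with the edges attached to it. A complex is \emph{of thin type} if its regular leaves are trees, all its leaves are dense, and it admits an infinite sequence of collapses.
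\end{definition}

\begin{proposition}[\cite{bf95,g96}]\label{ends}
In a complex of thin type, all but finitely many leaves have one or two ends, and there are uncountably many leaves of each of the two kinds.
\end{proposition}

Throughout the paper, $|\cdot|$ stands for the $\ell^1$-norm of a vector and for the corresponding norm of a matrix. For a column $w=(w_1,w_2,w_3)^\top$ with positive entries, let $Z(w)$ be the symmetric complex with
$$D=[0,|w|],\qquad I_j=[0,w_j],\qquad h_j=|w|-w_j,\qquad j=1,2,3,$$
and let $\Gamma(w)$ be its graph. Let $B_i$ be the identity $3\times3$ matrix with the $i$th row replaced by $(1,1,1)$. For a word $V=j_1\ldots j_m$ put $B_V=B_{j_1}\cdots B_{j_m}$. Finally, let $\Delta=\{w\geqslant0\;;\;|w|=1\}$.

\begin{proposition}[see {\cite[Proposition 2.1 and Section 9]{dhs}}]\label{gasket}
Let $j_1j_2\ldots$ be a word in which each of the letters $1,2,3$ occurs infinitely often. Then exactly one point $w\in\Delta$ belongs to all the cones $B_{j_1\ldots j_m}(\mathbb R^3_{\geqslant0})$. It determines the word, its coordinates are rationally independent, and $Z(w)$ is of thin type.
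\end{proposition}

The word is called \emph{the directing word} of $w$. The set $\mathcal R$ of all such points is the totally irrational part of the Rauzy gasket. We write the directing word in blocks:
$$i_0^{k_0}i_1^{k_1}i_2^{k_2}\ldots,\qquad k_n\geqslant1,\quad i_{n+1}\ne i_n.$$

\begin{definition}
An index $n\geqslant1$ is \emph{a turn} if $i_{n-1}\ne i_{n+1}$. The set of turns, which is infinite, is denoted by $\mathcal T$. We denote by $\mathcal E$ the set of $w\in\mathcal R$ such that
\begin{equation}\label{series}
\sum_{n\in\mathcal T}\frac1{k_n}<\infty.
\end{equation}
\end{definition}

Similar sums appear in the condition for weak mixing due to J.\,Cassaigne, S.\,Ferenczi, and A.\,Messaoudi \cite{cfm}. The parameters considered in \cite{ds15} are those for which every index is a turn.

\begin{theorem}\label{criterion}
If $w\in\mathcal E$, then almost all leaves of $Z(w)$ are two-ended. If $w\in\mathcal R\setminus\mathcal E$, then almost all leaves of $Z(w)$ are one-ended.
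\end{theorem}

As in \cite{ds14,ds15}, we shall follow the area that survives the collapses. The new point is a two-sided estimate of its loss for an arbitrary directing word.

Fix $w\in\mathcal R$ and define $w^n$ by $w^0=w$, $w^n=B_{i_n}^{k_n}w^{n+1}$. Let $l_n$ be the letter different from $i_n$ and $i_{n+1}$. The coordinates of $w^n$ with indices $i_n$, $i_{n+1}$, $l_n$ will be denoted by $a_n$, $b_n$, $c_n$, respectively. We have $a_n>b_n>c_n$ and
\begin{equation}\label{abc}
b_n=a_{n+1},\qquad k_n<\frac{a_n}{b_n+c_n}<k_n+1,\qquad a_n\geqslant|w^{n+1}|>2a_{n+2}.
\end{equation}
Moreover,
\begin{equation}\label{cn}
c_{n-1}=b_n\ \text{ if }n\in\mathcal T,\qquad c_{n-1}=c_n\ \text{ if }n\notin\mathcal T.
\end{equation}

Consider \emph{an elementary step} $w=B_iw'$. Then $|w'|=w_i$, $h_i'=h_i$, and $h_j'=h_j-h_i$ for $j\ne i$. The edges of type $i$ starting in $(w_i',w_i]$ end in $(|w'|,|w|]$, and so do all edges of the other two types. Contracting each of the former to its starting point turns $\Gamma(w)$ into $\Gamma(w')$. Every remaining edge keeps its type and its starting point.

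Thus $\Gamma_n=\Gamma(w^n)$ is obtained from $\Gamma_0$ by contracting finite subtrees, which we call \emph{fibers}. Each fiber contains exactly one point of $D_n=[0,|w^n|]$. Here and below we disregard non-regular leaves.

The next lemma is known (compare \cite{ds15,dhs}). We include a short proof.

\begin{lemma}\label{zero-one}
A measurable union of leaves of $Z(w)$ has zero or full measure.
\end{lemma}

\begin{proof}
Let $g(x)$ be the measure of its intersection with $[0,x]$, and put $u_j=g(w_j)$. In an elementary step, $g(|w|)$ and $u_i$ decrease by the same amount, so $g(|w|)-|u|$ does not change. This difference tends to zero, hence it vanishes at every stage. Therefore $u_i=g(|w'|)=|u'|$, that is, $u=B_iu'$. By Proposition~\ref{gasket}, $u=\kappa w$ for some $\kappa$.

For $x\in I_j$ we now have $g(x+h_j)-g(x)=g(|w|)-g(w_j)=\kappa h_j$. The continuous function $g(x)-\kappa x$ is constant on leaves, and so it is zero. Since $g'\in\{0,1\}$ almost everywhere, $\kappa\in\{0,1\}$.
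\end{proof}

The endpoints of an edge of $\Gamma_n$ of type $j$ are joined in $\Gamma_0$ by a unique simple path, which we call \emph{an $n$-arc of type $j$}. Let $Y_n$ be the set of edges of $\Gamma_0$ lying on $n$-arcs, and let $S_n$ be its measure. In each leaf, $Y_n$ is the convex hull of the points of $D_n$, so $Y_{n+1}\subset Y_n$.

\begin{lemma}\label{area}
All $n$-arcs of type $j$ have the same length $L_j^n$. With $\ell_n=L^n_{i_n}$ and $\Lambda_n=\max_jL_j^n$ we have, for $n\geqslant1$,
\begin{equation}\label{S}
a_n\ell_n\leqslant S_n\leqslant|w^n|\Lambda_n,
\end{equation}
\begin{equation}\label{loss}
S_n-S_{n+1}=k_n\ell_nc_n+\delta_n,
\end{equation}
where $\delta_n=0$ if $n\notin\mathcal T$, and $0\leqslant\delta_n\leqslant b_n\ell_n$ if $n\in\mathcal T$.
\end{lemma}

\begin{proof}
We define arcs in the same way after each elementary step. An arc consists of the corresponding uncontracted edge followed by a path in the fiber of its terminal vertex. So two distinct arcs can share edges only if they have the same terminal vertex, and then their common part is a terminal segment. Let $p_{jl}$ be its length for arcs of types $j$ and $l$. Initially $L_j=1$ and $p_{jl}=0$.

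Let $\{i,j,l\}=\{1,2,3\}$. In a step with letter $i$, a new arc of type $j$ joins the starting points of two old arcs, of types $j$ and $i$, that have a common terminal vertex. It lies in their union, and hence it shares no edge with a new arc of type $i$. Computing distances in a tree we get
$$L_i'=L_i,\qquad L_j'=L_j+L_i-2p_{ij},\qquad p_{ij}'=0,\qquad p_{jl}'=L_i-p_{ij}-p_{il}+p_{jl}.$$
By induction these numbers do not depend on the vertex, and at most one of the three overlaps is non-zero. Arcs of the same type share no edges, which gives \eqref{S}.

Now let $i=i_n$, $j=i_{n-1}$. At the beginning of the $n$th block the only possible overlap is $p=p_{il}\leqslant\ell_n$. Thus $S_n=\Sigma-pw_l^n$, where $\Sigma=\sum_mw_m^nL_m^n$. During the block, $w_i$ decreases by $k_n(w_j^n+w_l^n)$, the length $L_j$ increases by $k_n\ell_n$, and $L_l$ changes by $k_n\ell_n-2p$. At the end the only overlap is $p_{jl}=k_n\ell_n-p$. Hence
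$$S_{n+1}=\Sigma-2pw_l^n-(k_n\ell_n-p)c_n.$$
This is \eqref{loss} with $\delta_n=p(w_l^n-c_n)$. Finally, $w_l^n$ equals $b_n$ if $n$ is a turn and $c_n$ otherwise.
\end{proof}

\begin{lemma}\label{summable}
For any $w\in\mathcal R$ we have $\sum_{n\in\mathcal T}b_n\Lambda_n<\infty$.
\end{lemma}

\begin{proof}
Let $t<t'<n$ be three consecutive turns, $t\geqslant2$. Every letter occurs among $i_{t-1},i_t,i_{t+1}$, and $t+1<n$. We have $L_j^{r+1}=\ell_r$ for $j=i_r$, and $L_j^{r+1}\leqslant L_j^r+k_r\ell_r$ for all $j$. Therefore $\Lambda_n\leqslant\sum_{r=t-1}^{n-1}k_r\ell_r$. By \eqref{cn}, $c_r\geqslant b_n$ for all $r<n$, so \eqref{loss} gives
$$b_n\Lambda_n\leqslant\sum_{r=t-1}^{n-1}(S_r-S_{r+1}).$$
As $n$ runs over $\mathcal T$, each $r$ occurs in at most three of these sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
An edge belongs to $Y_n$ if and only if both parts into which it cuts its leaf meet $D_n$. An infinite part always does, since fibers are finite. A finite part of a regular leaf misses $D_n$ for large $n$. So $\bigcap Y_n$ consists of the edges that cut their leaf into two infinite parts. By Proposition~\ref{ends} and Lemma~\ref{zero-one}, it suffices to show that $\lim S_n>0$ is equivalent to \eqref{series}.

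By \eqref{abc} and \eqref{S}, $S_n\leqslant6k_nb_n\Lambda_n$. Lemma~\ref{summable} then gives $\sum_{n\in\mathcal T}S_n/k_n<\infty$. Hence $\lim S_n>0$ implies \eqref{series}.

Conversely, \eqref{abc}, \eqref{S}, and \eqref{loss} show that $1-S_{r+1}/S_r$ is at most $c_r/b_r$ for $r\notin\mathcal T$, and at most $c_r/b_r+1/k_r$ for $r\in\mathcal T$. For two consecutive turns $t<n$ we obtain from \eqref{abc} and \eqref{cn}
$$\sum_{r=t}^{n-1}\frac{c_r}{b_r}=b_n\sum_{r=t}^{n-1}\frac1{a_{r+1}}\leqslant\frac{4b_n}{a_n}\leqslant\frac4{k_n}.$$
Thus \eqref{series} implies $\sum(1-S_{r+1}/S_r)<\infty$. Since all $S_r$ are positive, $\lim S_r>0$.
\end{proof}

\section{The Hausdorff dimension}

Condition \eqref{series} puts no restriction on the two-letter words between the turns. This is what makes the set $\mathcal E$ large.

\begin{theorem}\label{dimension}
The Hausdorff dimension of $\mathcal E$ is equal to $3/2$.
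\end{theorem}

The theorem is the combination of Propositions~\ref{upper} and~\ref{lower} below. For a row $\xi=(\xi_1,\xi_2,\xi_3)$ put
$$f_j(\xi)=\xi_1+\xi_2+\xi_3-2\xi_j,\qquad\|\xi\|=\max_j|f_j(\xi)|.$$
If $\{i,j,l\}=\{1,2,3\}$, then $2\xi_i=f_j(\xi)+f_l(\xi)$. Hence $\max|\xi_i|\leqslant\|\xi\|\leqslant3\max|\xi_i|$ and $2\xi w=\sum h_jf_j(\xi)$. We also have
\begin{equation}\label{f}
f_i(\xi B_i)=f_1(\xi)+f_2(\xi)+f_3(\xi),\qquad f_j(\xi B_i)=f_j(\xi)\ \text{ for }j\ne i.
\end{equation}
The next lemma is a form of an observation of A.\,Avila and V.\,Delecroix \cite{ad}.

\begin{lemma}\label{nonexp}
Let $G=B_V$ for a finite word $V$. If $\xi Gu=0$ for some non-zero $u\geqslant0$, then $\|\xi G\|\leqslant\|\xi\|$. The entries of $G^{-1}$ do not exceed $3|G|$ in absolute value.
\end{lemma}

\begin{proof}
If $\xi w=0$ with $w\in\Delta$, then $\sum f_j(\xi)=\sum w_jf_j(\xi)$. So $\|\xi B_i\|\leqslant\|\xi\|$ by \eqref{f}, and the first claim follows by induction. Up to sign, an entry of $G^{-1}$ is a $2\times2$ minor of $G$. Such a minor is an entry of $\xi G$, where $\xi$ annihilates a column of $G$ and $\max|\xi_i|\leqslant|G|$.
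\end{proof}

\begin{lemma}\label{persist}
For any $w\in\mathcal R$ and $m\geqslant0$ there is a row $\xi^m$ with $\xi^mw^m=0$ and $\|\xi^m\|=1$ such that the rows defined by $\xi^{n+1}=\xi^nB_{i_n}^{k_n}$ satisfy
$$|f_{l_n}(\xi^n)|\geqslant1-\sum_{t\in\mathcal T,\ t>m}\frac2{k_t}\qquad\text{for all }n\geqslant m.$$
\end{lemma}

\begin{proof}
The translation lengths of $Z(w^m)$ satisfy the triangle inequalities. So we can choose $\xi^m$ with $\xi^mw^m=0$ and $f_{l_m}(\xi^m)=\|\xi^m\|=1$. By Lemma~\ref{nonexp}, $\|\xi^n\|\leqslant1$.

Put $\phi_n=f_{l_n}(\xi^n)$. By \eqref{f}, $\phi_{n-1}=f_{l_{n-1}}(\xi^n)$. If $n\notin\mathcal T$, then $l_{n-1}=l_n$ and $\phi_{n-1}=\phi_n$. If $n\in\mathcal T$, then $\phi_{n-1}+\phi_n=2\xi^n_{i_n}$, and $\xi^nw^n=0$ gives $|\xi^n_{i_n}|\leqslant(b_n+c_n)/a_n<1/k_n$.
\end{proof}

Let $e_1,e_2,e_3$ be the standard basis. By the Euclidean algorithm, the formula
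\begin{equation}\label{euclid}
B_U(e_1+e_2)=(p,q-p,0)^\top
\end{equation}
defines a bijection between words $U$ in the letters $1,2$ and reduced fractions $p/q\in(0,1)$. Since $B_U$ fixes $e_1+e_2-e_3$, its third column is $(p-1,q-p-1,1)^\top$. Its first two columns correspond to Farey neighbors of $p/q$. Hence $|B_U|\leqslant q$, and
\begin{equation}\label{spike}
\frac{B_Uv}{|B_Uv|}=\Bigl(\frac pq,1-\frac pq,0\Bigr)^\top+O\Bigl(\frac1q\Bigr)\qquad\text{for all non-zero }v\geqslant0.
\end{equation}
In this section the implied constants are absolute.

\begin{proposition}\label{upper}
We have $\dim_H\mathcal E\leqslant3/2$.
\end{proposition}

\begin{proof}
We cover thin triangles by discs, as is done for the whole gasket in \cite{ps}. By \emph{a piece} we mean a pair $(V,l)$, where $V=Uj$ is a word in two distinct letters $j$ and $l$. Its \emph{size} is $q=|B_Ve_l|=|B_U(e_j+e_l)|$. The size exceeds the length of $V$, and by \eqref{euclid} there are at most $6q$ pieces of size $q$.

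Let $\mathcal E_K$ be the set of points of $\mathcal R$ with directing word $V_1V_2\ldots$, where $(V_r,l_r)$ are pieces of sizes $q_r\geqslant K$ and $V_{r+1}$ starts with $l_r$. If $t<n$ are consecutive turns, then $(i_t^{k_t}\ldots i_{n-1}^{k_{n-1}},i_n)$ is a piece of size greater than $k_t$. So, for every $K$, the set $\mathcal E$ is covered by countably many Lipschitz images of $\mathcal E_K$, under maps of the form $u\mapsto B_Vu/|B_Vu|$.

Fix the first $m$ pieces, and put $G=B_{V_1\ldots V_m}$, $N=\prod_{r\leqslant m}(q_r/2)$. The corresponding points of $\mathcal E_K$ lie in the triangle
$$\Delta'=\{Gu/|Gu|\;;\;u\in\Delta,\ u_{l_m}\geqslant1/2\}.$$
If $u\geqslant0$ and $u_{l_r}\geqslant|u|/2$, then $|B_{V_r}u|\geqslant q_r|u|/2$, and the coordinate of $B_{V_r}u$ with index $l_{r-1}$ is at least half of its norm. So $|Gu|\geqslant N$ in the definition of $\Delta'$.

The Jacobian of $u\mapsto Gu/|Gu|$ is $|Gu|^{-3}$, hence $\Delta'$ has area $O(N^{-3})$. For $w,w'\in\Delta'$, Lemma~\ref{nonexp} with $\xi=e_j^\top-w_j(1,1,1)$ gives $|w_j'-w_j|=|\xi w'|\leqslant3/N$. Thus $\Delta'$ has diameter $O(N^{-1})$ and can be covered by $O(N)$ discs of radius $N^{-2}$.

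For $d>3/2$, the sum of $N^{1-2d}$ over all choices of the $m$ pieces is at most
$$\Bigl(\sum_{q\geqslant K}6q\,(q/2)^{1-2d}\Bigr)^m.$$
If $K$ is large enough, this tends to zero as $m\to\infty$. So $\dim_H\mathcal E\leqslant\dim_H\mathcal E_K\leqslant d$.
\end{proof}

\begin{proposition}\label{lower}
We have $\dim_H\mathcal E\geqslant3/2$.
\end{proposition}

\begin{proof}
For $n\geqslant1$ put $K_n=10n^2$, $Q_n=2^n$, and let $\bar n$ be the letter congruent to $n$ modulo $3$. Let $\mathcal C$ be the set of points with directing word $W_1W_2\ldots$, where
$$W_n=\bar n^{K_n}\ \overline{n+1}\ U_n\ \bar n$$
and $U_n$ is any word in the letters $\bar n$, $\overline{n+1}$ with $Q_n\leqslant|B_{U_n}(e_{\bar n}+e_{\overline{n+1}})|<2Q_n$. The turns correspond exactly to the blocks $\bar n^{K_n}$ that open the words $W_n$, $n\geqslant2$. So $\mathcal C\subset\mathcal E$, and $\sum_{t\in\mathcal T}2/k_t<1/5$ for all points of $\mathcal C$.

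By \eqref{euclid} the number of choices for $U_n$ is at least a constant times $Q_n^2$. Choosing the words $U_n$ uniformly and independently defines a probability measure $\mathsf P$ on $\mathcal C$. Put
$$G_n=B_{W_1\ldots W_n},\qquad P_n=Q_1\cdots Q_n,\qquad R_n=\prod_{j\leqslant n}16K_jQ_j.$$
Then $|G_n|\leqslant R_n$, and both $\log_2P_n$ and $\log_2R_n$ are asymptotic to $n^2/2$. Let $\mathcal U\subset\mathcal C$ be a Borel set of diameter at most $r$.

\smallskip
\emph{Claim 1. If $3rR_{m+3}^2<1$, then $U_1,\ldots,U_m$ are the same for all points of $\mathcal U$.}

Let $w,w'\in\mathcal U$, and let $W_n$, $G_n$ refer to $w$. The word $W_{m+2}W_{m+3}$ contains all three letters, so its matrix has positive integer entries. Hence each coordinate of $G_{m+1}^{-1}w$ is at least $|G_{m+3}^{-1}w|\geqslant1/R_{m+3}$. By Lemma~\ref{nonexp}, the coordinates of $G_{m+1}^{-1}(w'-w)$ are at most $3rR_{m+1}$ in absolute value. Thus $G_{m+1}^{-1}w'>0$, and the directing word of $w'$ starts with $W_1\ldots W_{m+1}$. This prefix determines $U_1,\ldots,U_m$.

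\smallskip
\emph{Claim 2. If $n\geqslant2$ and $rR_n\leqslant1$, then $U_n$ takes $O(K_nQ_n)$ values on the points of $\mathcal U$ with prescribed $U_1,\ldots,U_{n-1}$.}

Take one such point $w$, and let $\xi=\xi^0$ be the row given for it by Lemma~\ref{persist}. Write $K=K_n$, $Q=Q_n$. Rename the letters cyclically so that $W_n=1^K2\,U_n1$. Then $W_{n-1}$ ends with $3$. Put $\zeta=\xi G_{n-1}$ and $\theta=\zeta B_1^KB_2$. Lemmas~\ref{nonexp} and~\ref{persist} give
$$|f_3(\zeta)|\geqslant4/5,\qquad\|\zeta B_3^{-1}\|\leqslant1,\qquad\|\theta\|\leqslant1.$$
Since $f_3(\zeta B_3^{-1})=3f_3(\zeta)-2(\zeta_1+\zeta_2)$, we have $|\zeta_1+\zeta_2|\geqslant7/10$. On the other hand, $\zeta_1+\zeta_2=K\theta_2-(K-1)\theta_1$. Therefore
\begin{equation}\label{transversal}
\max(|\theta_1|,|\theta_2|)\geqslant\frac1{3K}.
\end{equation}

Any point $w'\in\mathcal U$ with the prescribed $U_1,\ldots,U_{n-1}$ and with $U_n=U$ has the form $G_{n-1}B_1^KB_2u$, where $u=B_Uv$, $v\geqslant0$. From $1=|w'|\leqslant R_n|u|/Q$ we get
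$$|\theta u|=|\xi(w'-w)|\leqslant r\leqslant|u|/Q.$$
By \eqref{spike}, the fraction $x=p/q$ corresponding to $U$ satisfies $\theta_1x+\theta_2(1-x)=O(1/Q)$. In view of \eqref{transversal}, this confines $x\in[0,1]$ to an interval of length $O(K/Q)$. Distinct fractions with denominators less than $2Q$ differ by more than $1/(4Q^2)$, and the claim follows.

\smallskip
For small $r$, take the largest $m$ and $n$ allowed by the two claims. Then $P_m=r^{-1/2+o(1)}$ and $P_n=r^{-1+o(1)}$ as $r\to0$, and
$$\mathsf P(\mathcal U)\leqslant\prod_{j\leqslant n}O(Q_j^{-2})\prod_{m<j\leqslant n}O(K_jQ_j)=P_m^{-1}P_n^{-1+o(1)}=r^{3/2+o(1)},$$
uniformly in $\mathcal U$. The mass distribution principle \cite[Section 4.1]{fa} completes the proof.
\end{proof}

\section{Plane sections of the regular skew polyhedron $\{4,6\,|\,4\}$}

Let $M$ be a surface bounding a domain $N$ in a $3$-torus $\mathbb T^3$, and let $H\in\mathbb R^3$ be a non-zero vector. A hat will denote the preimage in $\mathbb R^3$. The restriction $\eta$ of the form $\sum H_i\,dx_i$ to $M$ defines a foliation $\mathcal F_M$ with transverse measure $|\eta|$. Its regular leaves lift to connected components of the sections of $\widehat M$ by the planes $\Pi_a=\{x\;;\;\langle H,x\rangle=a\}$. These are called \emph{trajectories} and are oriented as the boundary of $\Pi_a\cap\widehat N$.

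Let $X$ be a complex of thin type with three bands whose translation lengths $h_1,h_2,h_3$ are rationally independent.

\begin{definition}
The pair $(M,H)$ is \emph{a realization} of $X$ if $N$ is a centrally symmetric handlebody of genus three in which $X$ is embedded as a deformation retract so that:
\begin{enumerate}
\item the form $\sum H_i\,dx_i$ restricts to $dx$ on $D$ and vanishes on the edges;
\item the loops defined by the three bands form a basis of $H_1(\mathbb T^3;\mathbb Z)$;
\item for all but countably many $a$, the set $\Pi_a\cap\widehat N$ is a ribbon neighborhood of the graph $\Pi_a\cap\widehat X$, made of discs of bounded diameter around the vertices and edges.
\end{enumerate}
\end{definition}

It is shown in \cite[Section 3]{ds15} that the polyhedron $\{4,6\,|\,4\}$ with $2H=(h_1,h_2,h_3)$ is a realization of $Z(w)$. Here the lattice is $2\mathbb Z^3$, and $\widehat N$ is the union of the cubes $[0,1]^3+n$, $n\in\mathbb Z^3$, such that at most one coordinate of $n$ is odd.

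In a realization, trajectories go around the leaves of $X$. The set of oriented edges, which is a union of six intervals, is identified with a transversal of $\mathcal F_M$. The first return map is an interval exchange $T$. A one-ended leaf gives a single $T$-orbit. A two-ended leaf gives two, each running along the whole bi-infinite line of the leaf. By Proposition~\ref{ends}, some $T$-orbit is dense, and hence all regular orbits are dense. We consider only non-atomic invariant measures.

Let $\Omega=\mathbb Zh_1+\mathbb Zh_2+\mathbb Zh_3$. For $t\in\Omega$ denote by $[t]\in\mathbb Z^3=H_1(\mathbb T^3;\mathbb Z)$ its vector of coefficients. A path in a leaf from $x$ to $x+t$ lifts to a path in $\mathbb R^3$ with displacement $\pm[t]+O(1)$. We call $t>0$ \emph{a return} if some $T$-orbit contains two equally oriented edges of the same type, with starting points $x$ and $x+t$. Returns will be found with the help of the following observation.
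\begin{itemize}
\item[$(*)$] If a subtree with $m$ vertices is joined to the rest of its leaf by exactly two edges, then the orbit that enters it along one of them leaves it along the other after at most $2m$ steps.
\end{itemize}

\emph{The drift} $d(\nu)\in H_1(\mathbb T^3;\mathbb R)$ of an invariant transverse measure $\nu$ is the image of its asymptotic cycle (see \cite{zor99}) under the inclusion $\iota:M\to\mathbb T^3$. If $\nu$ is ergodic, then by Birkhoff's theorem the mean velocity of $\nu$-almost every trajectory is a positive multiple of $d(\nu)$.

\begin{theorem}\label{sections}
Let $w\in\mathcal R$, and let $(M,H)$ be a realization of $Z(w)$.
\begin{enumerate}
\item If $w\notin\mathcal E$, then $\mathcal F_M$ is uniquely ergodic, and all trajectories have zero mean velocity.
\item If $w\in\mathcal E$, then $\mathcal F_M$ has exactly two ergodic measures up to scale. They can be normalized to have sum $|\eta|$, and then their drifts are non-zero and opposite. In particular, almost all trajectories have an asymptotic direction, the same up to sign.
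\end{enumerate}
\end{theorem}

By \cite[Theorem 1.1]{dhs}, the foliation on $\{4,6\,|\,4\}$ is equivalent to the suspension of the Arnoux--Rauzy interval exchange with parameter $w$, which is minimal exactly for $w\in\mathcal R$ \cite[Proposition 3.1]{dhs}. So a minimal Arnoux--Rauzy interval exchange fails to be uniquely ergodic if and only if \eqref{series} holds, and such exchanges form a set of Hausdorff dimension $3/2$. The bound of two on the number of ergodic measures is due to \cite{dhs}. We obtain it again, together with the claim about the drift, from the next lemma.

\begin{lemma}\label{dichotomy}
Let $(M,H)$ be a realization of $X$. Suppose that every homomorphism $\psi:\Omega\to\mathbb R$ that is positive on all returns has the form $\psi(t)=\kappa t$. Then one of the two conclusions of Theorem~\ref{sections} holds for $\mathcal F_M$.
\end{lemma}

\begin{proof}
The map $\iota_*:H_1(M;\mathbb R)\to H_1(\mathbb T^3;\mathbb R)$ is onto, so $\ker\iota_*$ and $\iota^*H^1(\mathbb T^3;\mathbb R)$ are three-dimensional. Since $M$ is null-homologous, Poincar\'e duality takes the latter space into the former, and hence onto it. In particular, $d(|\eta|)=0$.

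Let $\nu\ne0$ be an invariant measure with $d(\nu)=0$. Then its cohomology class is the restriction of a class in $H^1(\mathbb T^3;\mathbb R)$, which we view as a homomorphism $\psi:\Omega\to\mathbb R$. For a return from $x$ to $x+t$, close up the arc of the leaf by the transversal segment. This gives $\psi(t)=\nu([x,x+t])$, which is positive by minimality. So $\nu([x,x+t])=\kappa t$ for all such pairs of points. Orbits are dense, therefore $\nu=\kappa|\eta|$.

The central symmetry $\tau$ preserves $N$ and the orientation of the planes, and hence that of the trajectories. Thus $d(\tau_*\nu)=-d(\nu)$, and $\nu+\tau_*\nu$ is a multiple of $|\eta|$ for every ergodic $\nu$. If $|\eta|$ is not ergodic, it follows that $\nu$ and $\tau_*\nu$ are the only ergodic measures and that $d(\nu)\ne0$. If $|\eta|$ is ergodic, it is the only invariant measure. In this case Birkhoff averages of step functions converge uniformly, so the displacement in $m$ steps of $T$ is $o(m)$ uniformly over all trajectories.
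\end{proof}

\begin{proof}[Proof of Theorem~\ref{sections}]
First we check the hypothesis of Lemma~\ref{dichotomy}. Consider the graph obtained after any number of elementary steps, with parameters $w_j$, $h_j$, and let $i$ be the next letter. A vertex $y\in(h_i,w_i)$ is incident only to the two edges of type $i$ starting at $y-h_i$ and $y$. Applying $(*)$ to the fiber of $y$ we see that $h_i$ is a return.

Let $\psi$ be positive on returns. At every stage put $\tilde h_j=\psi(h_j)$ and $\tilde w_j=\frac12(\tilde h_1+\tilde h_2+\tilde h_3)-\tilde h_j$. In a step with letter $i$, the positive number $\tilde h_i$ is subtracted from the other two. Each letter occurs infinitely often, so all $\tilde h_j$ stay positive and tend to zero. Next, $\tilde w=B_i\tilde w'$ and $\tilde w_i-\tilde w_i'=\tilde h_i>0$. So the $\tilde w_j$ decrease to zero and are non-negative. By Proposition~\ref{gasket}, $\tilde w=\kappa w$, and thus $\psi(t)=\kappa t$.

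Let $w\notin\mathcal E$. By Theorem~\ref{criterion}, almost every leaf carries a single $T$-orbit. By Lemma~\ref{zero-one}, $|\eta|$ is ergodic, and Lemma~\ref{dichotomy} gives (1).

Let $w\in\mathcal E$, and suppose that $\mathcal F_M$ is uniquely ergodic. Denote by $h_j^n$ the translation lengths of $Z(w^n)$, and let $n\to\infty$ along $\mathcal T$. Eventually $k_n\geqslant2$, so the interval $(h^n_{i_n},w^n_{i_n})=(b_n+c_n,a_n)$ is longer than $a_n/2$. The integral over $D_n$ of the number of vertices in a fiber equals $|w|=1$. So some regular $y$ in this interval has a fiber with at most $2/a_n$ vertices. By $(*)$ and the uniform estimate at the end of the proof of Lemma~\ref{dichotomy}, $a_n[h^n_{i_n}]\to0$. Also $|[h^n_{i_{n+1}}]|\leqslant\Lambda_n$, so $b_n[h^n_{i_{n+1}}]\to0$ by Lemma~\ref{summable}. Since $h^n_{i_{n+1}}<2a_n$ and $h^n_{i_n}<2b_n$, every homomorphism $\psi:\Omega\to\mathbb R$ satisfies
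\begin{equation}\label{flux}
h^n_{i_{n+1}}\psi(h^n_{i_n})-h^n_{i_n}\psi(h^n_{i_{n+1}})\to0.
\end{equation}

Define rows $\xi^n$ by $f_l(\xi^n)=h_i^n\psi(h_j^n)-h_j^n\psi(h_i^n)$, where $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$. In an elementary step these three expressions change according to \eqref{f}, so $\xi^{n+1}=\xi^nB_{i_n}^{k_n}$. For any $m$, the numbers $h^m_j$ form a basis of $\Omega$. Hence every row $\xi^m$ with $\sum h_j^mf_j(\xi^m)=0$, that is, with $\xi^mw^m=0$, comes from some $\psi$. Now \eqref{flux} says that $f_{l_n}(\xi^n)\to0$ along $\mathcal T$, which contradicts Lemma~\ref{persist} for large $m$. So $\mathcal F_M$ is not uniquely ergodic, and Lemma~\ref{dichotomy} gives (2).
\end{proof}

\section{Two-ended leaves without an asymptotic direction}

We now leave the family $Z(w)$. We say that a half of a trajectory $x(s)$ has \emph{an asymptotic direction} if the line $\mathbb Rx(s)$ converges in $\mathbb RP^2$ as $s\to\infty$. This is a weak notion, which does not depend on the parametrization.

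\begin{theorem}\label{counter}
There exists a symmetric band complex $X$ of thin type with three bands that admits a realization and has the following properties:
\begin{enumerate}
\item almost all leaves of $X$ are two-ended;
\item in any realization, for almost every trajectory, neither of its halves has an asymptotic direction;
\item in any realization, $\mathcal F_M$ is uniquely ergodic.
\end{enumerate}
\end{theorem}

Let $k_0,k_1,\ldots$ be integers, all at least $10$. Choose positive numbers satisfying
\begin{equation}\label{recursion}
\begin{aligned}
\mu_n&=\alpha_{n+1}+\beta_{n+1},&\qquad\lambda_n&=\mu_n+\lambda_{n+1}+\mu_{n+1},\\
\alpha_n&=k_n\lambda_n+\alpha_{n+1},&\beta_n&=k_n\mu_n+\beta_{n+1}+\mu_{n+1}.
\end{aligned}
\end{equation}
They exist by the usual argument with nested cones, since the $n$th quadruple is obtained from the next one by an invertible non-negative matrix, and a product of two such matrices is positive. Put
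$$\gamma_n=\alpha_n+\beta_n,\qquad\sigma_n=\lambda_n+\mu_n,\qquad\rho_n=\sigma_n/2.$$
Then $\lambda_n=\rho_n+\rho_{n+1}$, $\mu_n=\rho_n-\rho_{n+1}$, and
\begin{equation}\label{forward}
\begin{gathered}
\gamma_{n+1}=\mu_n,\qquad\lambda_{n+1}=k_n\sigma_n+\lambda_n-\gamma_n,\qquad\mu_{n+1}=\gamma_n-\mu_n-k_n\sigma_n,\\
\sigma_{n+1}=\lambda_n-\mu_n,\qquad\sigma_{n+2}=(2k_n+1)\sigma_n-2\gamma_n.
\end{gathered}
\end{equation}
In particular, $\gamma_n>k_n\sigma_n$, $\mu_n<\lambda_n<2\mu_n$, and $\lambda_{n+1}<\lambda_n/10$.

Let $X_n$ be the complex with support $[\rho_{n+1}-\beta_n,\rho_n]$ and three bands given by
$$\begin{aligned}
I_1&=[\rho_{n+1}-\beta_n,\ \rho_{n+1}],&\qquad h_1&=\mu_n,\\
I_2&=[0,\ \alpha_{n+1}],&h_2&=(k_n+1)\lambda_n-\gamma_n=\lambda_{n+1}-k_n\mu_n,\\
I_3&=[\alpha_{n+1}+\rho_{n+1},\ \rho_n],&h_3&=k_n\lambda_n-\gamma_n=-\mu_{n+1}-(k_n+1)\mu_n.
\end{aligned}$$
The flip $x\mapsto\lambda_n-\beta_n-x$ exchanges the bases of each band. We shall prove the theorem for $X=X_0$ when $(k_n)$ grows fast enough. From now on $D$ and $h_j$ refer to $X_0$.

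Let $\Theta_n$ be the graph on the circle $\mathbb R/\gamma_n\mathbb Z$ with \emph{$\lambda$-edges} from $x$ to $x+\lambda_n$ for $x\in[0,\alpha_n]$, and \emph{$\mu$-edges} from $x$ to $x+\mu_n$ for $x\in[\rho_{n+1}-\beta_n,\rho_{n+1}]$. The $\lambda$-edges form finite paths, called \emph{$\lambda$-chains}, which fill the arc $J_\lambda=[0,\alpha_n+\lambda_n]$. Similarly, \emph{$\mu$-chains} fill the arc $J_\mu=[\rho_{n+1}-\beta_n,\rho_n]$. The two arcs cover the circle and overlap in $[0,\rho_n]$ and $[\alpha_n+\rho_{n+1},\alpha_n+\lambda_n]$.

\begin{lemma}\label{step}
The graph $\Theta_{n+1}$ is obtained from $\Theta_n$, and also from the graph of $X_n$, by contracting subtrees with $O(k_n)$ vertices.
\end{lemma}

\begin{proof}
A $\lambda$-chain starts at a point $x\in[0,\lambda_n)$. It ends at $x+(k_n+1)\lambda_n$ if $x\leqslant\alpha_{n+1}$, and at $x+k_n\lambda_n$ otherwise. Its interior vertices are outside $J_\mu$. Its first vertex is in $J_\mu$ if and only if $x\leqslant\rho_n$. Its last vertex is in $J_\mu$ if and only if $x\notin(\alpha_{n+1},\alpha_{n+1}+\rho_{n+1})$. Since $\rho_n=\alpha_{n+1}+\rho_{n+1}+\beta_{n+1}$, at least one end is in $J_\mu$. Call the chain \emph{live} if both ends are, and \emph{dead} otherwise.

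Contract the dead chains, and contract all edges but the first one in each live chain. The result is the graph of $X_n$. Now contract the $\mu$-chains, which amounts to reducing the support of $X_n$ modulo $\mu_n=\gamma_{n+1}$. The edges of type $2$ become the $\lambda$-edges of $\Theta_{n+1}$. Since $\rho_{n+1}-\mu_{n+1}=\rho_{n+2}$, the edges of type $3$, reversed, become its $\mu$-edges. Finally, a $\mu$-chain meets at most four $\lambda$-chains, and all chains have $O(k_n)$ vertices.
\end{proof}

For $n\geqslant1$ let $\pi_n:D\to\mathbb R/\gamma_n\mathbb Z$ be the resulting contraction of the graph of $X$ onto $\Theta_n$. It is a piecewise translation, and $\pi_n(z)=z$ for $z\in[0,\gamma_n)$. By \eqref{forward}, the triples $(h_1,h_2,h_3)$ and $(\lambda_n,\mu_n,\gamma_n)$ are related by a matrix in $GL(3,\mathbb Z)$ that depends only on $k_0,\ldots,k_{n-1}$.

Hence there are integers $C_n$, depending only on $k_0,\ldots,k_{n-1}$, such that the fibers of $\pi_n$ have at most $C_n$ vertices, and the entries of this matrix and of its inverse are at most $C_n/3$ in absolute value. We may assume $C_1\geqslant10$ and $C_{n+1}\geqslant10C_n$. We choose the sequence $(k_n)$ inductively so that
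\begin{equation}\label{growth}
k_n\geqslant C_n^5\qquad\text{for all }n\geqslant1.
\end{equation}

\begin{lemma}\label{thin}
The complex $X$ is of thin type, the numbers $h_1,h_2,h_3$ are rationally independent, and $X$ has a realization.
\end{lemma}

\begin{proof}
A cycle in $\Theta_n$ would contain a whole live $\lambda$-chain and give a shorter cycle in $\Theta_{n+1}$. This cannot go on forever, so all leaves are trees.

Next we show that any arc of length $\ell>0$ in the circle of $\Theta_n$ meets all leaves. If $\ell\geqslant2\lambda_n$, the arc contains a subarc of $J_\lambda$ or $J_\mu$ of length $\lambda_n$. It then meets all $\lambda$-chains or all $\mu$-chains, and each leaf contains chains of both kinds. If $\ell<2\lambda_n$, then half of the arc lies in $J_\mu$ or in $J_\lambda$. In the latter case this half can be cut into at most three intervals, each of which is translated into $J_\mu$ along the $\lambda$-chains. In both cases we get an arc of length $\ell/6$ in $\Theta_{n+1}$ all of whose leaves meet the original arc. Since $\lambda_{n+1}<\lambda_n/10$, we eventually reach an arc of the first kind. Thus all leaves of $X$ are dense.

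For each $n\geqslant1$, the dead chains of $\Theta_n$ yield finite branches of depth at least $k_n$ in uncountably many leaves of $X$. A collapse reduces the depth of a branch by at most one. So after any finite number of collapses there is still a free arc, and $X$ is of thin type.

An integral relation between the $h_j$ can be rewritten as $x_n\lambda_n+y_n\mu_n+z_n\gamma_n=0$ with integer coefficients of size $O(C_n)$. As $\gamma_n>k_n\sigma_n$, we have $z_n=0$ for all large $n$. For such $n$, \eqref{recursion} gives $x_{n+1}=y_{n+1}=x_n$ and $z_{n+1}=x_n+y_n$, and hence $z_{n+2}=2x_n$. So the relation is trivial.

A realization is given by the following version of the construction of \cite{dyn08}. Take unit vectors $v_1,v_2,v_3\in\mathbb R^2$ with zero sum, the lattice generated by the vectors $(v_j,|h_j|)$, and $H=(0,0,1)$. Let $\widehat X$ be the union of the lattice translates of $\{0\}\times D$ and of the rectangles $[0,v_j]\times I_j^+$, where $I_j^+$ is the upper base of the $j$th band. The vertical period $|h_1|+|h_2|+|h_3|$ exceeds the length $\beta_0+\mu_0$ of $D$, so this embeds $X$ in the torus. To obtain $\widehat N$, replace the point $0$ by a small disc and the segments $[0,v_j]$ by narrow strips. The result is symmetric about the midpoint of $\{0\}\times D$. Its horizontal faces lie in countably many planes and do not affect the trajectories.
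\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Call a vertex $z\in[0,\gamma_n)$ of $\Theta_n$ \emph{deep} if its distance on the circle from $\{0,\alpha_n\}$ exceeds $(C_n^2+1)\lambda_n$. For a deep vertex put $t=\lambda_n$ if $z<\alpha_n$, and $t=\mu_n$ otherwise. Then the points $z+jt$, $|j|\leqslant C_n^2$, lie in $[0,\gamma_n)$, are consecutive vertices of a chain, and have degree two.

The set of $x\in D$ for which $\pi_n(x)$ is not deep has measure at most $4C_n(C_n^2+1)\gamma_0/k_n$. By \eqref{growth} and the Borel--Cantelli lemma, for almost every $x$ there is $n_0$ such that $z_n=\pi_n(x)$ is deep for all $n\geqslant n_0$. Fix such an $x$, and let $t_n\in\{\lambda_n,\mu_n\}$ correspond to $z_n$.

Let $n\geqslant n_0$. Being deep, $z_{n+1}$ lies outside $[0,\rho_{n+1}]$ and $(\alpha_{n+1},\alpha_{n+1}+\rho_{n+1})$. So exactly one $\lambda$-chain of $\Theta_n$ starts on the $\mu$-chain corresponding to $z_{n+1}$. It is live and starts at the last vertex of the $\mu$-chain. The flip of $X_n$ induces the map $z\mapsto\alpha_{n+1}+\lambda_{n+1}-z$ on $\Theta_{n+1}$, and the image of $z_{n+1}$ avoids the same two intervals. So exactly one $\lambda$-chain ends on our $\mu$-chain. It is live and ends at the first vertex. Thus the fiber of $z_{n+1}$ in $\Theta_n$ is a path connecting the two edges incident to $z_{n+1}$.

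Consequently, if $z_{n+1}$ is the midpoint of a simple path of some length, then so is $z_n$. Each $z_m$, $m\geqslant n$, is the midpoint of a simple path of length $2C_m^2$. So $z_n$ is the midpoint of arbitrarily long simple paths, and hence it lies on a bi-infinite line. Together with Proposition~\ref{ends} this proves (1).

The line contains the vertices $z_n\pm C_n^2t_n$, one on each side of $z_n$. Both trajectories running around the leaf of $x$ pass by the $\pi_n$-fibers of these vertices. Fibers have diameter $O(C_n)$ in $\mathbb R^3$, and the fiber of $z_n$ contains $x$. Therefore each half of either trajectory contains, for all large $n$, a point of the form
$$\pm C_n^2[t_n]+O(C_n).$$
By \eqref{forward}, $[t_n]=\pm k_{n-1}[\sigma_{n-1}]+O(C_{n-1})$. So the angle between the line spanned by this point and the line $\mathbb R[\sigma_{n-1}]$ tends to zero.

Again by \eqref{forward}, the angle between $[\sigma_{n+2}]$ and $[\sigma_n]$ is at most $2C_n/k_n\leqslant2C_n^{-4}$. So the lines $\mathbb R[\sigma_n]$ converge along odd $n$ and along even $n$. The vectors $[\sigma_1]=[\lambda_1]+[\mu_1]$ and $[\sigma_2]=[\lambda_1]-[\mu_1]$ are integral, non-collinear, and of length at most $2C_1$. The angle between the lines they span is thus at least $1/(4C_1^2)$, which exceeds $\sum_{n\geqslant1}2C_n^{-4}$. The two limits are distinct, and (2) follows.

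It remains to prove (3). Let $n\geqslant2$, and let $z\in[0,\gamma_n)$ be at distance more than $\lambda_n$ from $\{0,\alpha_n\}$. By the proof of Lemma~\ref{step}, a $\lambda$-edge of $\Theta_n$ starting at $z$ is the edge of $X$ of type $2$ starting at $z$. A $\mu$-edge ending at $z$ is the reverse of the edge of type $2$ starting at $z$. Applying $(*)$ to the fibers of deep vertices we see that $\lambda_n$ and $\mu_n$ are returns.

If $\psi$ is positive on returns, then \eqref{forward} gives $\psi(\gamma_n)>k_n\psi(\sigma_n)>0$. Hence both $\psi(h_j)/\psi(\gamma_n)$ and $h_j/\gamma_n$ differ by at most $C_n/k_n$ from the coefficient of $\gamma_n$ in the expansion of $h_j$ in the basis $(\lambda_n,\mu_n,\gamma_n)$. These three coefficients form a non-zero integral vector. Letting $n\to\infty$ we conclude that $(\psi(h_j))$ is proportional to $(h_j)$. So Lemma~\ref{dichotomy} applies, and the case of two ergodic measures is excluded by (2).
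\end{proof}

\begin{remark}
The proof of (2) uses only the fact that trajectories run around the leaves of $X$, and not the central symmetry of $N$. So it applies to any surface obtained from $X$ by the construction of \cite{dyn08}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{acfh} P.\,Arnoux, J.\,Cassaigne, S.\,Ferenczi, P.\,Hubert, Arnoux--Rauzy interval exchanges, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) \textbf{23} (2022), 233--264.

\bibitem{ar} P.\,Arnoux, G.\,Rauzy, Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$, \emph{Bull. Soc. Math. France} \textbf{119} (1991), 199--215.

\bibitem{ad} A.\,Avila, V.\,Delecroix, Some monoids of Pisot matrices, arXiv:1506.03692.

\bibitem{bf95} M.\,Bestvina, M.\,Feighn, Stable actions of groups on real trees, \emph{Invent. Math.} \textbf{121} (1995), 287--321.

\bibitem{cfm} J.\,Cassaigne, S.\,Ferenczi, A.\,Messaoudi, Weak mixing and eigenvalues for Arnoux--Rauzy sequences, \emph{Ann. Inst. Fourier} \textbf{58} (2008), 1983--2005.

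\bibitem{dd} R.\,De Leo, I.\,Dynnikov, Geometry of plane sections of the infinite regular skew polyhedron $\{4,6\,|\,4\}$, \emph{Geom. Dedicata} \textbf{138} (2009), 51--67.

\bibitem{dyn97} I.\,Dynnikov, Semiclassical motion of the electron. A proof of the Novikov conjecture in general position and counterexamples, \emph{Amer. Math. Soc. Transl. Ser.~2} \textbf{179} (1997), 45--73.

\bibitem{dyn08} I.\,Dynnikov, Interval identification systems and plane sections of 3-periodic surfaces, \emph{Proc. Steklov Inst. Math.} \textbf{263} (2008), 65--77.

\bibitem{dhs} I.\,Dynnikov, P.\,Hubert, A.\,Skripchenko, Dynamical systems around the Rauzy gasket and their ergodic properties, \emph{Int. Math. Res. Not.} (2023); arXiv:2011.15043.

\bibitem{ds14} I.\,Dynnikov, A.\,Skripchenko, On typical leaves of a measured foliated 2-complex of thin type, \emph{Amer. Math. Soc. Transl. Ser.~2} \textbf{234} (2014); arXiv:1309.4884.

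\bibitem{ds15} I.\,Dynnikov, A.\,Skripchenko, Symmetric band complexes of thin type and chaotic sections which are not quite chaotic, \emph{Trans. Moscow Math. Soc.} \textbf{76} (2015); arXiv:1501.06866.

\bibitem{fa} K.\,Falconer, \emph{Fractal geometry: mathematical foundations and applications}, Wiley, 1990.

\bibitem{g96} D.\,Gaboriau, Dynamique des syst\`emes d'isom\'etries: sur les bouts des orbites, \emph{Invent. Math.} \textbf{126} (1996), 297--318.

\bibitem{jlpx} Y.\,Jiao, J.\,Li, W.\,Pan, D.\,Xu, On the dimension of limit sets on $\mathbb P(\mathbb R^3)$ via stationary measures: variational principles and applications, arXiv:2311.10262.

\bibitem{ju} N.\,Jurga, Hausdorff dimension of the Rauzy gasket, \emph{J. Eur. Math. Soc.} (2026); arXiv:2312.04999.

\bibitem{l93} G.\,Levitt, La dynamique des pseudogroupes de rotations, \emph{Invent. Math.} \textbf{113} (1993), 633--670.

\bibitem{nov82} S.\,P.\,Novikov, The Hamiltonian formalism and a many-valued analogue of Morse theory, \emph{Russian Math. Surveys} \textbf{37} (1982), no.~5, 1--56.

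\bibitem{ps} M.\,Pollicott, B.\,Sewell, An upper bound on the dimension of the Rauzy gasket, arXiv:2110.07264.

\bibitem{zor99} A.\,Zorich, How do the leaves of a closed 1-form wind around a surface?, \emph{Amer. Math. Soc. Transl. Ser.~2} \textbf{197} (1999), 135--178.

\end{thebibliography}

\end{document}
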